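\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Sharp conditions in the wave uniqueness problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniqueness of semi-wavefronts in monostable reaction-diffusion equations with delay. A one-sided Lipschitz bound $L$ for the reaction term is shown to imply uniqueness at every speed $c\ge c_*(L)$. No H\"older condition at zero is needed, and for reactions that are quasi-monotone at low densities the bound is required only at the levels to which the wave returns. This extends a theorem of Solar and Trofimchuk and covers oscillating pushed waves. The threshold is exact: for each $c<c_*(L)$ we construct an equation with a continuum of wavefronts. For the Mackey-Glass type equation with delay $h$ and a unimodal birth function $g$ having mode $\theta$ and fixed point $\kappa$, we prove uniqueness at all speeds if $\theta\le e^{-h}\kappa+(1-e^{-h})g(g(\theta))$. This inequality is exact as well, and the corresponding examples disprove a conjecture of Aguerrea, Trofimchuk and Valenzuela.
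\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

In a scalar monostable reaction-diffusion equation without delay, the speed of a traveling wave determines its profile up to translation. We ask how far this remains true for the delayed equation
\begin{equation}\label{gen}
\partial_tU(t,x)=\partial_x^2U(t,x)+f(U(t+\cdot,x)),\qquad U\ge0,
\end{equation}
and for its Mackey-Glass type version
\begin{equation}\label{MG}
\partial_tU(t,x)=\partial_x^2U(t,x)-U(t,x)+g(U(t-h,x)).
\end{equation}
Here $h>0$, and $f$ is continuous on the cone $C_+$ of non-negative elements of $C=C[-h,0]$. The max-norm is denoted by $|\cdot|$, and numbers are identified with constant functions. A \emph{semi-wavefront} with speed $c>0$ is a solution $U=\phi(x+ct)$ whose \emph{profile} $\phi$ is positive and bounded, with $\phi(-\infty)=0$. Thus
\begin{equation}\label{pf}
\phi''(t)-c\phi'(t)+f(\phi_t)=0,\qquad \phi_t(s):=\phi(t+cs),\quad s\in[-h,0].
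\end{equation}
It is a \emph{wavefront} if $\phi(+\infty)$ exists and is positive. Uniqueness is always meant up to translation.

The Diekmann-Kaper theory \cite{DK,AGT} gives uniqueness under a two-sided Lipschitz bound. The sliding method \cite{BN} settles (\ref{MG}) for increasing $g$ \cite{TPT13}, and uniqueness is also known for certain parameters that force all waves to be monotone \cite{TPT16,HKNT}. Solar and Trofimchuk \cite{ST} proved uniqueness, oscillating waves included, under the one-sided inequality
\begin{equation}\label{UB}
f(v)-f(u)\le f'(0)(v-u),\qquad 0\le u\le v.
\end{equation}
Their theorem also assumes monostability (M), a H\"older type estimate (S) at zero, a lower bound (LB), and two sign conditions (J), (ND) on $f'(0)$.

Inequality (\ref{UB}) excludes the Allee effect, and hence pushed waves. For unimodal $g$ with an Allee effect, the uniqueness of critical waves is singled out in \cite{HKNT} as a difficult open problem. Aguerrea, Trofimchuk and Valenzuela \cite[Section 1]{ATV} conjectured that the wavefronts of (\ref{MG}) are unique if $g$ is smooth, positive, unimodal and monostable and if, for the equation
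\begin{equation}\label{dde}
x'(t)=-x(t)+g(x(t-h)),
\end{equation}
zero is hyperbolic and the positive equilibrium is exponentially stable and globally attractive. They proved this for large speeds. Non-uniqueness is known for spatially non-local equations \cite{CDM,HK}, but we know of no earlier example for a monostable equation of the form (\ref{gen}).

In this paper we weaken the hypotheses of \cite{ST} and locate the point at which uniqueness breaks down. Let $\mathcal J$ be the class of functionals
$$Lu=-qu(0)+\int_{-h}^0u(s)\,d\mu(s),\qquad q\ge0,\quad \mu\ \text{a finite non-negative measure},$$
and put $\chi_L(z)=z^2-cz+L(e^{cz\,\cdot})$. If $L1>0$, let $c_*(L)$ be the least $c>0$ for which $\chi_L$ has a positive zero. If $L1\le0$, let $c_*(L)=0$. In both cases a speed $c>0$ satisfies $c\ge c_*(L)$ exactly when $\chi_L(\lambda)\le0$ for some $\lambda>0$. We use the following conditions.

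\medskip
\noindent{\bf(D)} There is $L_0\in\mathcal J$ with $L_01>0$ such that $f(u)=L_0u+o(|u|)$ as $u\to0$, and
$$f(v)-f(u)\le L_0(v-u)+o(1)|v-u|\quad\text{for }0\le u\le v,\ |v|\to0.$$
For equation (\ref{MG}) the last inequality is not required.

\medskip
\noindent{\bf(F)} Two profiles with the same speed that agree on a half-line $(-\infty,T]$ are equal.

\medskip
\noindent{\bf(UB$_\zeta$)} There is $L\in\mathcal J$ such that $f(v)-f(u)\le L(v-u)$ whenever $0\le u\le v$ and $u(s)\ge\zeta$ at all points where $u(s)<v(s)$.

\medskip
\noindent{\bf(QM$_\theta$)} There is $N>0$ such that $f(v)-f(u)\ge-N(v(0)-u(0))$ whenever $0\le u\le v$ and $v(s)\le\theta$ at all points where $u(s)<v(s)$.

\medskip
The requirements $L_0\in\mathcal J$ and $L_01>0$ are (J) and (ND) of \cite{ST}. The inequality in {\bf(D)} follows from (\ref{UB}), and also from $C^1$-smoothness of $f$ near zero. Condition {\bf(F)} holds for locally Lipschitz $f$ and, by the method of steps, for (\ref{MG}). It is used tacitly in \cite{ST}, where an identity obtained near $-\infty$ is extended to $\R$. Without {\bf(F)}, the next theorem gives coincidence on a left half-line.

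\begin{thm}\label{main}
Assume {\bf(D)} and {\bf(F)}. Two profiles $\phi,\psi$ with the same speed $c>0$ are translates of each other in each of the following cases:
\begin{enumerate}
\item[(i)] {\bf(UB$_0$)} holds and $c\ge c_*(L)$;
\item[(ii)] {\bf(QM$_\theta$)} and {\bf(UB$_\zeta$)} hold for some $\theta>0$ and $\zeta\in[0,\theta]$, $c\ge c_*(L)$, and each profile attains the value $\theta$ and does not fall below $\zeta$ after first doing so;
\item[(iii)] {\bf(QM$_\theta$)} holds and $\sup\phi=\sup\psi\le\theta$.
\end{enumerate}
\end{thm}

In particular, (M) and (LB) can be deleted from the theorem of \cite{ST}, and (S) can be replaced by plain differentiability.

\begin{corollary}\label{cor}
Let $f(0)=0$ and let $f$ be differentiable at zero, with $f'(0)\in\mathcal J$ and $f'(0)1>0$. If (\ref{UB}) and {\bf(F)} hold, then (\ref{gen}) has at most one semi-wavefront for each $c>0$.
\end{corollary}
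\begin{proof}
If a profile exists, then $c\ge c_*(f'(0))$ by Lemma \ref{log} below. Apply (i) with $L=f'(0)$. \hfill$\square$
\end{proof}

The speed restriction in (i) is optimal for every $L$.

\begin{thm}\label{sharp}
Let $L\in\mathcal J$ act on $C[-h_0,0]$, with $L1>0$. Let $0<c<c_*(L)$, so that $k_*:=\min_\R\chi_L\in(0,L1)$. Fix $k\in(k_*,L1)$ and put $L_0u=Lu-ku(0)$. For every sufficiently large $h$ there are a $C^\infty$ functional $f$ and a number $\kappa>0$ such that
\begin{enumerate}
\item[(a)] {\bf(UB$_0$)} holds with this $L$, and $f\le L_0$ on $C_+$ with equality near zero;
\item[(b)] $f(x)(\kappa-x)>0$ for all positive constants $x\ne\kappa$;
\item[(c)] (\ref{gen}) has a continuum of wavefronts of speed $c$ from $0$ to $\kappa$, no two of which are translates.
\end{enumerate}
\end{thm}

We may also start from any $L_0\in\mathcal J$ with $L_01>0$ and any $k>0$, and take $c_*(L_0)<c<c_*(L)$. Hence the theorem of \cite{ST} becomes false if $k(v(0)-u(0))$ is added to the right side of (\ref{UB}), however small $k$ is.

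We turn to (\ref{MG}). If $g$ is continuous, non-decreasing and monostable, with $g'(0)>1$, then every profile increases to the positive fixed point (Lemma \ref{edge}). So case (iii) gives the uniqueness theorem of \cite{TPT13} without its H\"older and smoothness assumptions. The main case is the unimodal one:

\medskip
\noindent{\bf(U)} $g:\R_+\to\R_+$ is continuous, $g(0)=0$, $g'(0)>1$, and $g$ has a single positive fixed point $\kappa$. For some $\theta\in(0,\kappa)$, it is non-decreasing on $[0,\theta]$ and non-increasing on $[\theta,\infty)$.

\medskip
\noindent Put
$$M=g(\theta),\qquad m=g(M),\qquad m_h=m+(\kappa-m)e^{-h}.$$

\begin{thm}\label{MGu}
Assume {\bf(U)}. Equation (\ref{MG}) has at most one semi-wavefront with speed $c>0$ if one of the following holds:
\begin{enumerate}
\item[(a)] $m_h\ge\theta$;
\item[(b)] $(g(x)-m)/(x-m)$ is non-increasing on $(m,\theta]$, as is the case if $g$ is concave on $[m,\theta]$;
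\item[(c)] $g$ has Lipschitz constant $\ell$ on $[m_h,\theta]$, and $c\ge c_*(L)$ for $Lu=-u(0)+\ell u(-h)$.
\end{enumerate}
\end{thm}

Cases (a) and (b) hold at all speeds and allow an Allee effect of any strength. Condition (a) is satisfied for all delays if $g(g(\theta))\ge\theta$, and for all $g$ if $h\le\ln(\kappa/\theta)$. It cannot be improved.

\begin{thm}\label{MGn}
Let $h>0$, $0<m<\theta<\kappa$ and $m+(\kappa-m)e^{-h}<\theta$. For every sufficiently large $c$ there is $g\in C^\infty(\R_+)$ satisfying {\bf(U)}, with these values of $m,\theta,\kappa$, such that
\begin{enumerate}
\item[(a)] $\theta$ is the only critical point of $g$, and $0<g(x)\le g'(0)x$ for $x>0$;
\item[(b)] for (\ref{dde}), zero is hyperbolic, and $\kappa$ is exponentially stable and attracts all positive solutions;
\item[(c)] (\ref{MG}) has two wavefronts of speed $c$ from $0$ to $\kappa$ that are not translates.
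\end{enumerate}
\end{thm}

Thus the conjecture of \cite{ATV} is false, even for sub-tangential $g$. There is no conflict with the theorem of \cite{ATV}, since our $g$ depends on $c$. The last two theorems combine into a criterion.

\begin{corollary}
Fix $h>0$, $0<\theta<\kappa$ and $0<m\le\kappa$. Semi-wavefronts of (\ref{MG}) are unique at all speeds, for all $g$ satisfying {\bf(U)} with these data, if and only if $\theta\le e^{-h}\kappa+(1-e^{-h})m$.
\end{corollary}

From \cite{ST} we take the idea of applying a maximum principle to $e^{-\lambda t}(\psi-\phi)$. However, we do not match the asymptotics of two profiles at $-\infty$. Instead we make the profiles cross at a suitable low level and blow up their difference, which treats critical, non-critical and pushed waves together. Lemmas \ref{edge} and \ref{tail} are close to results of \cite{TTT} on the shape of the waves of (\ref{MG}). The limit $c\to\infty$ in Section \ref{S5} is in the spirit of \cite{FT,ATV}.

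Below, $r=ch$, and $K$ stands for positive constants that may change from line to line.

\section{Proof of Theorem \ref{main}}

\subsection{Monotonicity of profiles near $-\infty$.}
By \cite[Lemma 3]{ST}, for $c\ge c_*(L_0)$ the function $\chi_{L_0}$ has exactly two positive zeros $\lambda_1\le\lambda_2$, counted with multiplicity, and all its other zeros satisfy $\Re z<\lambda_1$. Put
$$Y(t)=\frac{e^{\lambda_2t}-e^{\lambda_1t}}{\lambda_2-\lambda_1}\qquad\big(Y(t)=te^{\lambda_1t}\ \text{if }\lambda_1=\lambda_2\big).$$
Then $Y(t)$ has the sign of $t$, and $Y'-\lambda_2Y=e^{\lambda_1t}$. The following linear lemma is proved in the appendix.

\begin{lemma}\label{lin}
Let $u\not\equiv0$ solve $u''-cu'+L_0u_t=0$ on $\R$ and be bounded on $\R_-$.

(a) If $u\ge0$, then $c\ge c_*(L_0)$ and $\lambda_1u\le u'\le\lambda_2u$.

(b) If $c\ge c_*(L_0)$, $u(0)=0$, $u'(0)=1$ and $u=O(e^{\gamma t})$ at $-\infty$ for each $\gamma<\lambda_1$, then $u=Y$.
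\end{lemma}

\begin{lemma}\label{log}
Assume {\bf(D)} and let $\phi$ be a profile. Then $c\ge c_*(L_0)$, and all limit points of $\phi'/\phi$ at $-\infty$ lie in $[\lambda_1,\lambda_2]$.
\end{lemma}
\begin{proof}
Call $t$ a record if $\phi\le\phi(t)$ on $(-\infty,t]$. Records form a closed set that is unbounded below. Take records $t_n\to-\infty$ and put $u_n=\phi(t_n+\cdot)/\phi(t_n)$. On each left half-line,
$$u_n''-cu_n'+L_0(u_n)_t=o(1)|(u_n)_t|.$$
On $\R_-$ we have $0<u_n\le1$, so $u_n''-cu_n'$, and hence $u_n'$, are uniformly bounded there. Gronwall's inequality gives bounds on each interval $[0,T]$. Thus a subsequence converges in $C^1_{loc}$ to a function $u\ge0$ as in Lemma \ref{lin}, with $u(0)=1$. This proves the assertion along records.

In particular, $\phi'>0$ at all records to the left of some $T$. Points slightly to the right of such a record are again records. Since the set of records is closed, it contains $(-\infty,T]$. \hfill$\square$
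\end{proof}

\subsection{Crossing of two profiles at a low level.}

\begin{lemma}\label{cross}
Assume {\bf(D)}. Let $\phi,\psi$ be profiles with speed $c$ such that no translate of $\psi$ agrees with $\phi$ on a left half-line. After interchanging them if necessary, there are translates $\phi^n,\psi^n$, increasing on $\R_-$, and numbers $d_n>0$ such that
$$\phi^n(0)=\psi^n(0)\to0,\qquad(\psi^n-\phi^n)/d_n\to Y\ \text{ in }C^1_{loc}(\R).$$
\end{lemma}
\begin{proof}
For small $x>0$, let $t_\phi(x),t_\psi(x)$ be the inverses of the initial increasing branches, and put $\sigma=t_\phi-t_\psi$. By Lemma \ref{log}, $x\sigma'(x)$ is bounded. It does not vanish identically near $0$, so we can choose $x_n\le1/n$ with
$$e_n:=x_n|\sigma'(x_n)|\ge\tfrac12\sup_{x\le1/n}x|\sigma'(x)|>0.$$
Put $\phi^n=\phi(t_\phi(x_n)+\cdot)$, $\psi^n=\psi(t_\psi(x_n)+\cdot)$, $y=\psi^n-\phi^n$ and $d_n=y'(0)$. On each compact interval, for large $n$, the functions $\phi^n,\psi^n$ and their first derivatives lie in $[x_n/K,Kx_n]$, and their second derivatives are $O(x_n)$. Since $\sigma'(x_n)=d_n/((\phi^n)'(0)(\psi^n)'(0))$, we may assume that $d_n>0$, and we have $e_n\le Kd_n/x_n$.

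Write $\psi^n(t)=\phi^n(t+w(t))$, where $w(t)=\sigma(\psi^n(t))-\sigma(x_n)$. The functions $w$ are uniformly bounded on compact intervals. For $t\le0$ the choice of $x_n$ gives $|w'(t)|\le Ke_n$, and so $|w(t)|\le Ke_n|t|$. For each $\gamma<\lambda_1$ and large $n$, we also have $\phi^n,\psi^n\le x_ne^{\gamma t}$ on $\R_-$. The mean value theorem now yields
\begin{equation}\label{back}
|y(t)|\le Kd_n|t|e^{\gamma t}\ \text{ on }\R_-,\qquad y'=O(d_n)\ \text{ on compact subsets of }\R_-.
\end{equation}

Let $R=f-L_0$. We claim that, for fixed $T$ and uniformly in $-T\le a\le b\le T$,
\begin{equation}\label{rem}
\Big|\int_a^b[R(\psi^n_s)-R(\phi^n_s)]\,ds\Big|\le o(1)\Delta,\qquad\Delta:=\max_{[a-r,b]}(|y|+|y'|).
\end{equation}
Choose $K$ with $(\phi^n)'\ge x_n/K$ on $[-T-r-1,T+1]$ and put $\tau=K\Delta/x_n$. All the values of $R$ that occur are $o(x_n)$, which proves (\ref{rem}) if $\tau>1$. If $\tau\le1$ and $s\in[a,b]$, then both $\phi^n_s$ and $\psi^n_s$ lie between $\phi^n_{s-\tau}$ and $\phi^n_{s+\tau}$. The latter two differ by $O(x_n\tau)$, so the inequality in {\bf(D)} gives
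$$|R(\psi^n_s)-R(\phi^n_s)|\le R(\phi^n_{s-\tau})-R(\phi^n_{s+\tau})+o(x_n)\tau.$$
On integration, the first two terms on the right cancel except on two intervals of length $2\tau$. The integral is therefore $o(x_n)\tau=o(1)\Delta$.

For (\ref{MG}) we argue differently. Here $R(u)=R_0(u(-h))$ with $R_0(x)=o(x)$. On $[a',b']=[a-r,b-r]$ we have $|w|+|w'|\le K\Delta/x_n$, because $1+w'=(\psi^n)'(t)/(\phi^n)'(t+w)$. The substitution $t\mapsto t+w(t)$ turns the integral in (\ref{rem}) into
$$\int_{b'}^{b'+w(b')}R_0(\phi^n)\,dt-\int_{a'}^{a'+w(a')}R_0(\phi^n)\,dt-\int_{a'}^{b'}R_0(\psi^n)w'\,dt,$$
which is $o(1)\Delta$. This proves (\ref{rem}).

Finally, $z=y/d_n$ satisfies $z(0)=0$ and
$$z'(t)=1+cz(t)-\int_0^tL_0z_s\,ds-\frac1{d_n}\int_0^t[R(\psi^n_s)-R(\phi^n_s)]\,ds.$$
For $0\le t\le T$, (\ref{back}) and (\ref{rem}) give $\max_{[0,t]}|z'|\le K+K\int_0^t|z'|$. So the functions $z$ are bounded in $C^1_{loc}(\R)$, and the last term above tends to zero. A subsequence converges locally uniformly, and then in $C^1_{loc}$ by the displayed formula. By (\ref{back}) and Lemma \ref{lin}(b), the limit is $Y$. \hfill$\square$
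\end{proof}

\subsection{A growth lemma.}

\begin{lemma}\label{grow}
Let $L\in\mathcal J$, $\lambda>0$ and $\chi_L(\lambda)\le0$. Let $y\in C[t_0-r,t_1)\cap C^2[t_0,t_1)$, $t_1\le\infty$, satisfy
$$0\le y(t)\le y(t_0)e^{\lambda(t-t_0)}\ \text{ on }[t_0-r,t_0],\qquad\beta:=y'(t_0)-\lambda y(t_0)>0.$$
Suppose that $y''-cy'+Ly_t\ge0$ at each $t$ such that $y\ge0$ on $[t_0,t]$. Then $y>0$ and $y'-\lambda y\ge\beta e^{(c-\lambda)(t-t_0)}$ on $(t_0,t_1)$. If $t_1=\infty$, then $y(+\infty)=+\infty$.
\end{lemma}
\begin{proof}
As long as $P=y'-\lambda y$ stays positive, $ye^{-\lambda t}$ increases. Hence $0\le y(t+cs)\le y(t)e^{\lambda cs}$ for $s\in[-h,0]$, and $Ly_t\le(c\lambda-\lambda^2)y(t)$. It follows that
$$P'-(c-\lambda)P=y''-cy'+(c\lambda-\lambda^2)y\ge0.$$
So $P$ never vanishes, and the assertions follow. \hfill$\square$
\end{proof}

\subsection{The leading edge in the quasi-monotone range.}

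\begin{lemma}\label{edge}
Assume {\bf(D)} and {\bf(QM$_\theta$)}. If a profile satisfies $\phi\le\theta$ on $(-\infty,t]$, then $\phi'(t)>0$.
\end{lemma}
\begin{proof}
Otherwise $v=\phi'$ has a first zero $t_0$, and $\phi(t_0)\le\theta$. The function $f(\phi_t)+N\phi(t)$ is non-decreasing for $t\le t_0$. Hence $v''-cv'-Nv\le0$ there, in the sense of distributions. If $k_-<0<k_+$ are the roots of $z^2-cz-N$, this says that $e^{-k_+t}(v'-k_-v)$ is non-increasing. If we had $v'(t_0)\ge0$, then $e^{-k_-t}v$ would be non-decreasing for $t\le t_0$, which contradicts $v>0$. Thus $\phi''(t_0)<0$.

Let $(t_0,t_1)$ be the maximal interval on which $\phi'<0$. For $t$ in this interval, define $t^*<t_0$ by $\phi(t^*)=\phi(t)$. Then $\phi\ge\phi(t^*)$ on $[t^*,t]$, so $\phi_{t^*}\le\phi_t\le\theta$ and $f(\phi_{t^*})\le f(\phi_t)$. Therefore
$$\frac d{dt}\big[\phi'(t)^2-\phi'(t^*)^2\big]=2\phi'(t)\big[c(\phi'(t)-\phi'(t^*))+f(\phi_{t^*})-f(\phi_t)\big]>0.$$
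The bracket on the left vanishes at $t_0$, so $\phi'$ stays away from zero as $t\to t_1$. Then $t_1=\infty$ and $\phi$ becomes negative, a contradiction. \hfill$\square$
\end{proof}

\begin{lemma}\label{order}
Assume {\bf(D)} and {\bf(QM$_\theta$)}, and let $\phi,\psi$ be as in the conclusion of Lemma \ref{cross}. Then $\sup\phi=\sup\psi\le\theta$ is impossible. If both profiles attain $\theta$, and are translated so that this first happens at $t=0$, then
\begin{equation}\label{ord}
\psi\le\phi\ \text{ on }[-r,0],\qquad\psi'(0)>\phi'(0).
\end{equation}
\end{lemma}
\begin{proof}
Replace $\phi,\psi$ by $\phi^n,\psi^n$ with $n$ large. Then $\phi(0)=\psi(0)<\theta$ and (\ref{ord}) holds. By Lemma \ref{edge}, we can write $\psi(t)=\phi(t+w(t))$ along the initial increasing branches. This is valid for all $t$ in the first case, and until $\psi$ reaches $\theta$ in the second. We have $w\le0$ on $[-r,0]$ and $w(0)=0$.

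Put $E(t)=\psi'(t)^2-\phi'(t+w(t))^2$, so that $E(0)>0$. As long as $E$ stays positive, $w$ increases. Hence $\psi_t\le\phi_{t+w(t)}$, with equal values at $s=0$, and {\bf(QM$_\theta$)} gives
$$E'=2\psi'(t)\big[c(\psi'(t)-\phi'(t+w))+f(\phi_{t+w})-f(\psi_t)\big]>0.$$
Thus $E\ge E(0)$ throughout. In the first case this contradicts the boundedness of $\psi$. In the second it gives (\ref{ord}) at the level $\theta$. \hfill$\square$
\end{proof}

\subsection{End of the proof.}
Suppose that $\phi,\psi$ are not translates. By {\bf(F)}, Lemma \ref{cross} applies. Case (iii) is then excluded by Lemma \ref{order}. In the other two cases, fix $\lambda>0$ with $\chi_L(\lambda)\le0$.

In case (i), we have $f(\epsilon v)\le\epsilon Lv$ for $v\in C_+$ and $\epsilon>0$. Letting $\epsilon\to0$ gives $L_0\le L$ on $C_+$. Hence $\chi_{L_0}(\lambda)\le0$ and $\lambda\le\lambda_2$. So $Y>0$ and $Y'>\lambda Y$ on $[1,1+r]$, and the same is true of $y=\psi^n-\phi^n$ for large $n$. By {\bf(UB$_0$)}, $y''-cy'+Ly_t\ge0$ whenever $y_t\ge0$. Lemma \ref{grow} with $t_0=1+r$ shows that $y$ is unbounded, a contradiction.

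In case (ii), normalize the profiles as in (\ref{ord}). Let $y=0$ on $[-r,0]$ and $y=\psi-\phi$ on $\R_+$, and put $v=\phi+y$. Suppose that $y\ge0$ on $[0,t]$. The segments $\psi_t\le v_t$ differ only at negative times, where $v=\phi\le\theta$. The segments $\phi_t\le v_t$ differ only at positive times, where $\phi\ge\zeta$. Hence
$$f(\psi_t)\le f(v_t)\le f(\phi_t)+Ly_t,$$
that is, $y''-cy'+Ly_t\ge0$. Lemma \ref{grow} with $t_0=0$ again shows that $y$ is unbounded. This proves Theorem \ref{main}. \hfill$\square$

\section{Proof of Theorem \ref{sharp}}

Put $\mathcal Lw=w''-cw'+L_0w_t$ and $\chi_0=\chi_L-k$. Since $k_*<k<L1$, the function $\chi_0$ has two positive zeros $\lambda_1<\lambda_2$. The wavefronts will have the form
$$\phi_\alpha(t)=\Phi(t)+\Psi(t-\alpha),$$
where $\Phi$ rises to a plateau, $\Psi$ descends from it, and $\alpha$ is a free parameter.

\subsection{The descending part.}
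Take a smooth function $\omega$ equal to $\lambda_2$ on $\R_-$ and to $-1$ on $[1,\infty)$. Put $y(t)=\exp\int_0^t\omega(\sigma s)\,ds$. For small $\sigma>0$,
$$\mathcal Ly/y=\chi_0(\omega(\sigma t))+O(\sigma)\ge k_*/2-k\quad\text{on }\R.$$
The function $\Psi(t)=-\int_{-\infty}^ty$ decreases from $0$ to a finite limit $-d$, and $\Psi(t)=-e^{\lambda_2t}/\lambda_2$ for $t\le0$. Fix $X>d$ with $XL_01>\sup|\mathcal L\Psi|$, and put $\kappa=X-d$. Define a smooth positive function $H$ on $(\kappa,X)$ by
$$H(X+\Psi(t))=XL_01+\mathcal L\Psi(t).$$
Then $H'(X+\Psi)=\mathcal Ly/y\ge k_*/2-k$. On $[X-1/\lambda_2,X)$ we have $H=XL_01$, and we keep this value on $[X,\infty)$. Near $\kappa$,
$$H(x)=\kappa L_01+\chi_0(-1)(x-\kappa),\qquad\chi_0(-1)>L_01.$$
So $H$ extends smoothly to $[0,\kappa]$ as a non-decreasing function with $0\le H(x)<xL_01$ on $(0,\kappa)$. Moreover, $H(x)>xL_01$ on some interval $(\kappa,\kappa+2\epsilon]$.

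\subsection{The ascending part.}
The function $z=(e^{\lambda_1t}-e^{\lambda_2t})_+$ satisfies $\mathcal Lz=0$ for $t<0$ and $\mathcal Lz\ge0$ on $\R$ in the sense of distributions. Indeed, $z'$ jumps upwards at $0$, and for $t>0$ only the integral against $\mu$ remains.

Convolve $z$ with a non-negative mollifier supported in $[-\nu,\nu]$, $\nu<1$. Let $\Phi$ be the primitive of the result that vanishes at $-\infty$, multiplied by the constant that makes $\Phi=X$ on $[\nu,\infty)$. Then $\Phi=B_1e^{\lambda_1t}-B_2e^{\lambda_2t}$ for $t\le-\nu$, with $B_1,B_2>0$. The smooth function $\Gamma=\mathcal L\Phi/(XL_01)$ is non-decreasing. It equals $0$ for $t\le-\nu$ and $1$ for $t\ge t_1:=1+ch_0$.

Choose $\nu$ so small that $\Phi(-\nu)>X-1/(2\lambda_2)$. Choose $\alpha_0\ge t_1+1$ with $e^{\lambda_2(t_1-\alpha_0)}\le1/2$, and let $\alpha\in[\alpha_0,\alpha_0+1]$. Then $\phi_\alpha\ge X-1/\lambda_2$ on $[-\nu,t_1]$, $\phi_\alpha>\kappa$ on $[-\nu,\infty)$, and $\phi_\alpha(+\infty)=\kappa$. For $t\le-\nu$,
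$$\phi_\alpha(t)=B_1e^{\lambda_1t}-(B_2+e^{-\lambda_2\alpha}/\lambda_2)e^{\lambda_2t}.$$
Hence $0<\phi_\alpha<X$ on $\R$, and no two of these functions are translates. Checking separately the intervals $t\le-\nu$, $-\nu\le t\le t_1$ and $t\ge t_1$, we find that
\begin{equation}\label{nonaut}
\mathcal L\phi_\alpha(t)=\Gamma(t)H(\phi_\alpha(t)),\qquad t\in\R.
\end{equation}

\subsection{Removing the dependence on time.}
Let $r=ch$ be large, and put $\ell(u)=u(-h)-e^{-\lambda_2r}u(0)$. This functional annihilates the segments of $e^{\lambda_2t}$. So for $t\le t_1+1$ the value
$$\ell((\phi_\alpha)_t)=\Phi(t-r)-e^{-\lambda_2r}\Phi(t)=:\Theta(t)$$
does not depend on $\alpha$. On $(-\infty,-\nu]$, $\Theta$ is a positive multiple of $e^{\lambda_1t}$. As $r\to\infty$, $e^{\lambda_1r}\Theta\to B_1e^{\lambda_1t}$ in $C^1[-1,t_1+1]$. Hence there is a smooth non-decreasing $\beta:\R\to[0,1]$ such that
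$$\beta(\Theta(t))=\Gamma(t)\ \text{ for }t\le t_1+1,\qquad\beta'=O(e^{\lambda_1r}).$$
It equals $0$ below $\Theta(-\nu)>0$ and $1$ above $\Theta(t_1)$. For $t\ge t_1+1$ and large $r$, uniformly in $\alpha$,
$$\ell((\phi_\alpha)_t)\ge\phi_\alpha(t_1+1-r)-Xe^{-\lambda_2r}=(B_1e^{\lambda_1(t_1+1)}+o(1))e^{-\lambda_1r}>\Theta(t_1).$$
Therefore $\beta(\ell((\phi_\alpha)_t))=\Gamma(t)$ for all $t$.

Take a smooth non-decreasing $\gamma$ with $\gamma=0$ on $[0,\kappa+\epsilon]$ and $\gamma(x)^2>xL_01$ for $x\ge\kappa+2\epsilon$. Define
$$f(u)=L_0u-\beta(\ell(u))H(u(0))-\gamma(u(0))\gamma(u(-h)).$$
The sets $\{\phi_\alpha>\kappa+\epsilon\}$ lie in a fixed bounded interval. So for large $r$ the last term vanishes on all the segments $(\phi_\alpha)_t$, and (\ref{nonaut}) gives (c).

For large $r$ we have $\beta(\ell(x))=1$ for all constants $x\ge\kappa$. Thus (b) follows from the properties of $H$ and $\gamma$.

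Clearly $f\le L_0$, with equality near zero. Finally, $Lu-f(u)$ depends only on $u(0)$ and $u(-h)$. It is non-decreasing in $u(-h)$, and its derivative with respect to $u(0)$ is at least
$$k+\beta H'-e^{-\lambda_2r}\beta'H\ge k_*/2-Ke^{(\lambda_1-\lambda_2)r}>0.$$
This proves {\bf(UB$_0$)}, and hence (a). \hfill$\square$

\section{Proof of Theorem \ref{MGu}}

Under {\bf(U)}, conditions {\bf(D)}, {\bf(F)} and {\bf(QM$_\theta$)} hold for (\ref{MG}). Put $Dw=w''-cw'-w$, and let $z_-<0<z_+$ be the roots of $z^2-cz-1$. Note that $|z_-|<1/c$. A profile satisfies $D\phi=-G$, where $G(t)=g(\phi(t-r))$. Being bounded, it also satisfies
\begin{equation}\label{conv}
\phi=\mathcal K*G,\qquad\mathcal K(t)=\frac{\min\{e^{z_-t},e^{z_+t}\}}{z_+-z_-},\qquad\int_\R\mathcal K=1.
\end{equation}
So $\phi\le M$ and $\phi'$ is bounded. Every profile attains $\theta$, since otherwise, by Lemma \ref{edge}, it would increase to a fixed point of $g$ in $(0,\theta]$.

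\begin{lemma}\label{tail}
Let the profile $\phi$ first attain $\theta$ at $t=0$. Then $\phi\ge\min\{\theta,m_h\}$ on $\R_+$. If $m<\theta$ and $\phi'$ has a first zero $t_1$, then $G\ge m$ on $[t_1,\infty)$.
\end{lemma}
\begin{proof}
We may assume that $t_1$ exists. Then $t_1>0$ and $G(t_1)\ge\phi(t_1)>\theta$. Since $G$ is non-decreasing on $(-\infty,r]$,
\begin{equation}\label{early}
G(t)>\theta\quad\text{if }t_1\le t\le r.
\end{equation}

Suppose that $\phi$ falls below some $\zeta\le\theta$ on $\R_+$. The Lipschitz function $t\mapsto\min_{[0,t]}\phi$ then has a negative derivative at some point $t_2>t_1$ where it is less than $\zeta$. There $\phi(t_2)=\min_{[0,t_2]}\phi$ and $\phi'(t_2)<0$. Consider the maximal interval $[t_2,t_3)$ on which $\phi'<0$. If $G\ge\phi$ on it, then $\phi''<0$ there and $\phi$ becomes negative. So for some $t>t_1$,
$$G(t)<\phi(t)=\min_{[0,t]}\phi<\zeta.$$
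By (\ref{early}), $t>r$. Hence $g(\phi(t-r))<\phi(t-r)$, which means that $\phi(t-r)>\kappa$. Thus
\begin{equation}\label{dip}
\phi(t-r)>\kappa,\qquad m\le G(t)<\phi(t)<\zeta.
\end{equation}
This is impossible for $\zeta=\min\{m,\theta\}$, which proves the lemma when $m\ge\theta$.

Let $m<\theta$. We now know that $\phi(\R_+)\subset[m,M]$, and $g\ge m$ on $[m,M]$. Together with (\ref{early}), this gives $G\ge m$ on $[t_1,\infty)$. For $V=\phi-m$, (\ref{conv}) yields
$$V'(t)-z_-V(t)=\int_t^\infty e^{z_+(t-s)}(G(s)-m)\,ds\ge0,\qquad t\ge t_1.$$
Suppose that (\ref{dip}) holds with $\zeta=\min\{\theta,m_h\}$. At $t'=\max\{t-r,t_1\}$ we have $\phi(t')>\kappa$. Hence $V(t)\ge e^{z_-r}V(t')>e^{-h}(\kappa-m)$, which contradicts $\phi(t)<m_h$. \hfill$\square$
\end{proof}

Cases (a) and (c) now follow from Theorem \ref{main}(ii) with $\zeta=\min\{\theta,m_h\}$ and $Lu=-u(0)+\ell u(-h)$, where $\ell=0$ in case (a).

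In case (b) we may assume that $m<\theta$. Suppose that $\phi,\psi$ are not translates. Normalize them as in (\ref{ord}), and let $y=\psi-\phi$. Let $t_1\le\infty$ be the first zero of $\phi'$. If $t\le t_1+r$ and $y\ge0$ on $[0,t]$, then $Dy(t)\ge0$, by the unimodality of $g$. Apply Lemma \ref{grow} with $Lu=-u(0)$ and $\lambda=z_+$, replacing $y$ by $0$ on $[-r,0]$. It shows that $t_1<\infty$ and that $y(t_1),y'(t_1)>0$.

By Lemma \ref{tail}, $V=\phi-m>0$ on $\R_+$. Put $a(t)=0$ for $t\le t_1+r$, and $a(t)=(G(t)-m)/V(t-r)\ge0$ for $t>t_1+r$. The function $(g(x)-m)/(x-m)$ is non-increasing on all of $(m,M]$. So for $t\ge t_1$, as long as $y$ stays non-negative,
$$Dy(t)\ge-a(t)y(t-r),\qquad DV(t)\le-a(t)V(t-r).$$
The function $\Omega=e^{-ct}(y'V-yV')$ is positive at $t_1$. As long as it stays positive, $y/V$ increases, and therefore
$$\Omega'=e^{-ct}(V\,Dy-y\,DV)\ge e^{-ct}a(t)\big[y(t)V(t-r)-V(t)y(t-r)\big]\ge0.$$
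Thus $y'V-yV'\ge\Omega(t_1)e^{ct}$ for all $t\ge t_1$. This is impossible, because the profiles and their derivatives are bounded. \hfill$\square$

\section{Proof of Theorem \ref{MGn}}\label{S5}

We first construct a function $g_0$ satisfying (\ref{UB}) whose fast waves dip just below $\theta$ after their first overshoot. We then cut a small notch in the graph of $g_0$ at the level of this dip. A solution that enters the notch to depth $\delta$ stays there for a time of order $\sqrt\delta$, and this is enough to destroy uniqueness.

\subsection{The function $g_0$ and the equation without diffusion.}\label{ss1}
Put $b=m+(\theta-m)e^h$, so that $b>\kappa$. Fix $p$ so large that $pm>\kappa$ and the real root $\lambda$ of $z+1=pe^{-zh}$ satisfies $\theta e^{(\lambda-1)h}>b$. Then $p\theta>b$. We also choose $p$ so that this equation has no imaginary roots, which excludes only countably many values.

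Let $\eta>0$ be small. In this subsection $K$ does not depend on $\eta$. Put $b_1=b-3e^h\eta$, so that $m+(b_1-m)e^{-h}=\theta-3\eta$. Take $g_0\in C^\infty(\R_+)$, positive on $(0,\infty)$ and with bounded derivative, such that
\begin{gather*}
g_0(x)=px\ \text{on }[0,\theta-\eta],\qquad0<g_0'\le p\ \text{on }[0,\theta),\qquad g_0'<0\ \text{on }(\theta,\infty),\\
g_0(\kappa)=\kappa,\qquad|g_0'|\le\eta\ \text{on }[\theta+\eta,b_1],\qquad g_0\le m+\eta\ \text{on }[b_1+\eta,\infty),
\end{gather*}
and $g_0(M)=m$, where $M=g_0(\theta)>b$. Then $g_0([m,M])\subset[m,M]$. Moreover, $g_0\ge\kappa-K\eta$ on $[m,b_1]$ and $g_0\le\kappa+K\eta$ on $[\theta+\eta,\infty)$.

\smallskip
\emph{The only solution $x:\R\to[m,M]$ of (\ref{dde}) with $g=g_0$ is $x\equiv\kappa$.} Let $E=\{t:x(t)\le\theta+\eta\}$. For $t\in E$, let $t'\le t$ be the last moment at which $x(t'-h)\ge b_1$. Going backwards from $t$, we see that $x\le\theta+\eta$ and $x'\ge(\kappa-\theta)/2$ on $(t',t)$. In particular, $t'$ is finite. Since $x'\ge m-x$,
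$$x(\xi)\ge m+(\theta-3\eta-m)e^{t'-\xi},\qquad t'-h\le\xi\le t'.$$
Consequently,
\begin{equation}\label{short}
x(t)\ge\theta-3\eta,\qquad t-t'\le K\eta,\qquad E\cap[t-h,t]\subset[t-K\eta,t].
\end{equation}
So $E$ has measure at most $K\eta$ in each interval of length $h$, and
$$x(t)=\int_{-\infty}^te^{\xi-t}g_0(x(\xi-h))\,d\xi\le\kappa+K\eta<b_1.$$
Thus no moment $t'$ exists, and $E$ is empty. Now $x(\R)\subset[\theta+\eta,b_1]$, so $\sup|x-\kappa|\le\eta\sup|x-\kappa|$ and $x\equiv\kappa$.

\smallskip
Next let $x_*$ be the solution with $x_*(t)=(\theta-\eta)e^{\lambda t}$ for $t\le h$. It takes values in $[m,M]$ for $t\ge0$, so $x_*(+\infty)=\kappa$. It first attains $\theta$ at some $\tau_*\in(0,h)$. Since $x_*'\ge-x_*$, we have $x_*>b_1+\eta$ on $[h,2h]$. Let $t_1>2h$ be the next moment at which $x_*=b_1+\eta$. On $[t_1,t_1+h]$ we have $x_*'\le m+\eta-x_*$, and hence $x_*(t_1+h)\le\theta-2\eta$.

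The argument for (\ref{short}) applies to the set $E_+=\{t\ge t_1:x_*(t)\le\theta+\eta\}$, and gives $t'>t_1$. Thus
$$s_0:=\min_{t\ge\tau_*}x_*(t)\in[\theta-3\eta,\theta-2\eta].$$
The same estimates give $x_*(t)\le\kappa+K\eta+(b_1-\kappa)e^{t_1-t}$ for $t\ge t_1$, so $x_*<b_1$ for $t\ge t_1+K\eta$. By (\ref{short}), all points of $E_+$ are at most $t_1+h+K\eta$. They are at least $t_1+h-K\eta$, because $x_*'\ge m-x_*$. We now fix $\eta$ so small that $\operatorname{diam}E_+<h/4$ and $\theta-4\eta>m$.

\subsection{Fast waves for birth functions close to $g_0$.}\label{ss2}
Let $\mathcal G(J)$ be the set of smooth $g$ that satisfy {\bf(U)} with mode $\theta$, obey $g_0-J\le g\le g_0$, and equal $g_0$ outside $[\theta-4\eta,\theta-\eta]$.

For small $J$, every $g\in\mathcal G(J)$ has property (b) of the theorem. Indeed, the local assertions follow from the choice of $p$ and from $|g'(\kappa)|\le\eta$. A positive solution of (\ref{dde}) eventually lies in an invariant interval $[a,M+1]$ with $a>0$. Its upper limit is at most $M$, and its lower limit $l$ satisfies $l\ge\min_{[l,M]}g$, so $l\ge m$. It therefore suffices to exclude solutions $\R\to[m,M]$ other than $\kappa$. Such a solution must leave $[\theta+\eta,b_1]$. If they existed for a sequence $J\to0$, a limit of their translates would contradict Subsection \ref{ss1}.

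Let $\tau$ denote the first moment at which a profile $\phi$ attains $\theta$. We claim that, if $J$ and $1/c$ are small enough, then for all $g\in\mathcal G(J)$ and all profiles,
\begin{equation}\label{close}
|\phi(\tau+ct)-x_*(\tau_*+t)|<\eta/4,\qquad t\ge0.
\end{equation}
To see this, take $J_n\to0$, $c_n\to\infty$ and corresponding profiles, and put $x_n(t)=\phi_n(\tau_n+c_nt)$. The rescaled kernels $c\,\mathcal K(ct)$ in (\ref{conv}) converge in $L^1$ to $e^{-t}\mathbf 1_{t>0}$. Hence the $x_n$ are equicontinuous, and every locally uniform limit of their translates solves (\ref{dde}) with $g=g_0$.

A limit $x$ of the $x_n$ themselves is non-decreasing on $\R_-$, with $x(0)=\theta$, so $x(-\infty)=0$. Near $-\infty$ it is a non-negative solution of $x'=-x+px(t-h)$. The root $\lambda$ is the only real characteristic root of this equation, and all others have smaller real parts. As in Lemma \ref{lin}(a), $x$ is a multiple of $e^{\lambda t}$ near $-\infty$. Thus $x=x_*(\tau_*+\cdot)$.

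If $t_n\to+\infty$, any limit of $x_n(t_n+\cdot)$ takes values in $[m,M]$ by Lemma \ref{tail}, and so equals $\kappa$. Hence $x_n\to x_*(\tau_*+\cdot)$ uniformly on $\R_+$, which proves the claim.

Fix any $c$ so large that (\ref{close}) holds and $c>c_*(L_0)$, where $L_0u=-u(0)+pu(-h)$. By (\ref{close}) and (\ref{conv}), $\limsup|\phi-\kappa|\le\eta\limsup|\phi-\kappa|$ at $+\infty$. So every profile is a wavefront. Also by (\ref{close}), there is a fixed compact interval $\mathcal I$, of length less than $r/4$, such that
\begin{equation}\label{loc}
\big|\min_{t\ge\tau}\phi(t)-s_0\big|<\eta/4,\qquad\{t\ge\tau:\phi(t)\le\theta-\eta\}\subset\tau+\mathcal I.
\end{equation}

\subsection{The notch and the shooting parameter.}
Let $\rho$ be a smooth function that vanishes outside $[-3J,0]$, equals $J$ on $[-J,-J^4]$, is monotone on the two remaining intervals, and satisfies $\rho'\le1$. For $s\in I=[s_0-\eta/4,s_0+\eta/4]$, put
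$$g=g_0-\rho(\cdot-s).$$
For small $J$, this function belongs to $\mathcal G(J)$ and has property (a). It remains to obtain (c) for some small $J$ and some $s$.

Extend $g$ and $g_0$ by zero to $\R_-$. Let $\phi_A$ be the solution of $D\phi=-g(\phi(t-r))$ that equals $e^{\lambda_1t}+Ae^{\lambda_2t}$ near $-\infty$. It exists on $\R$ and depends continuously on $(A,s)$ in $C^1_{loc}$. Different values of $A$ give solutions that are not translates.

The function $B=\phi_A'-z_-\phi_A$ satisfies $B'=z_+B-G$, where $0\le G\le M$. Let $S_-$ be the set of $A$ for which $B$ takes a negative value, and $S_+$ the set of $A$ for which $B$ takes a value greater than $M/z_+$. These conditions are open in $(A,s)$. They imply $\phi_A\to-\infty$ and $\phi_A\to+\infty$, respectively. For every other $A$ we have $0\le B\le M/z_+$, and $\phi_A$ is a profile.

Choose $A_-<0$ with $e^{\lambda_1t}+A_-e^{\lambda_2t}<m$ on $\R$. For $A\le A_-$, the explicit formula for $\phi_A$ is valid up to its first zero, so $A\in S_-$. For $A>0$, the inequality $g(x)\le px$ on $\R_+$ and Lemma \ref{grow}, with $L=L_0$ and $\lambda=\lambda_1$, give $A\in S_+$. So for each $s$ some $A\in(A_-,0]$ yields a profile.

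Suppose, for a contradiction, that for a sequence $J\to0$ this value $A=A(s)$ is unique for every $s\in I$. The graph of $A(s)$ is compact, so $A(s)$ is continuous. By Lemma \ref{edge} and (\ref{loc}), $\tau$ and $\min_{t\ge\tau}\phi_{A(s)}$ are continuous in $s$, and this minimum lies in $I$. Hence we can choose $s\in I$ such that $\phi=\phi_{A(s)}$ satisfies
$$\phi\ge s\ \text{ on }[\tau,\infty),\qquad\phi(t_0)=s\ \text{ for some }t_0\in\tau+\mathcal I.$$
We shall show that $A(s)-\delta\in S_+$ for $\delta=J^3$. Then the interval $(A_-,A(s)-\delta)$ contains a point outside $S_-\cup S_+$, which is the desired contradiction.

\subsection{The effect of the notch.}
From now on, $K$ does not depend on $J$. Put $\psi=\phi_{A(s)-\delta}$ and $y=\psi-\phi$. There is a fixed $t_*$ such that, on $(-\infty,t_*]$, both solutions are given by their explicit formulas and take values in $(0,m)$.

Along a subsequence, $\phi$ converges in $C^1_{loc}$ to a profile for $g_0$. By Lemma \ref{edge} applied to this limit, $\tau$ and $t_0$ stay bounded, and $\phi'\ge1/K$ on $[t_*,\tau]$. We have
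$$Dy+a(t)y(t-r)=F(t):=\rho(\psi(t-r)-s)-\rho(\phi(t-r)-s),$$
where $a$ is a difference quotient of $g_0$, so that $|a|\le K$ and $a\le p$. Split $F=F_1+F_2$, where $F_1$ is the part on $t\le\tau+r$. Since $\phi\ge s$ after $\tau$, we have $F_2\ge0$. Accordingly,
$$y=-\delta y_0+y_1+y_2.$$
Here $y_0$ solves the homogeneous equation and equals $e^{\lambda_2t}$ for $t\le t_*$, while $y_i$ is the response to $F_i$ that vanishes for $t\le t_*$.

We work on $[t_*,T]$, where $T=t_0+3r$. There $|y_0|+|y_0'|\le K$ and, by Lemma \ref{grow}, $y_0\ge1/K$. The crude bound $|F|\le J$ gives $|y|\le KJ$. By (\ref{loc}), it follows that $\psi>s$ on $[\tau,t_0-r/4]$. Thus $F_2$ and $y_2$ vanish for $t\le t_0+3r/4$.

Let $\Delta=\max_{t\le\tau}|y|$, and let $W(x)$ be the variation of $\rho(\cdot-s)$ on $(-\infty,x]$. Since $W(+\infty)=2J$,
$$\int_\R|F_1|\le\int_{t_*}^\tau[W(\phi+\Delta)-W(\phi-\Delta)]\,dt\le K\int_\R[W(x+\Delta)-W(x-\Delta)]\,dx\le KJ\Delta.$$
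Hence $|y_1|+|y_1'|\le KJ\Delta$ on $[t_*,T]$. This gives $\Delta\le K\delta+KJ\Delta$, so $\Delta\le K\delta$ and $|y_1|+|y_1'|\le KJ\delta$. In particular,
$$-K\delta\le y(t)\le-\delta/K\qquad\text{for }|t-t_0|\le r/2.$$
Near $t_0$ we also have $0\le\phi(t)-s\le K(t-t_0)^2$. So $\psi-s\in[-J,-J^4]$ on an interval of length $\sqrt\delta/K$ about $t_0$, and
$$\int_{t_0+r/2}^{t_0+3r/2}F_2(\xi)\,d\xi\ge J\sqrt\delta/K=J^{5/2}/K.$$

Now $y_2(t)=\int_{-\infty}^tZ(t,\xi)F_2(\xi)\,d\xi$. Here $Z(\cdot,\xi)$ vanishes up to $\xi$, has right derivative $1$ at $\xi$, and solves the homogeneous equation afterwards. By Lemma \ref{grow},
$$Z\ge0,\qquad\partial_tZ-\lambda_1Z\ge e^{(c-\lambda_1)(t-\xi)}\qquad\text{for }t>\xi.$$
Therefore both $y_2$ and $y_2'-\lambda_1y_2$ are at least $J^{5/2}/K$ on $[T-r,T]$. On the same interval, $y-y_2$ and its derivative are $O(J^3)$. So for small $J$ we have $y>0$ and $y'>\lambda_1y$ on $[T-r,T]$.

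For $t\ge T$, as long as $y$ stays non-negative, $Dy+py(t-r)\ge F_2\ge0$. Lemma \ref{grow} now gives $y\to+\infty$. Thus $A(s)-\delta\in S_+$, and Theorem \ref{MGn} is proved. \hfill$\square$

\section*{Appendix}

We prove Lemma \ref{lin}. Since $u$ and $u''-cu'$ are bounded on $\R_-$, so is $u'$. Decompose the phase space with respect to the finitely many zeros $z_j$ of $\chi_{L_0}$ with $\Re z_j\ge0$, see \cite[Chapter 7]{HVL}. On the complementary subspace the solution semigroup decays exponentially. The corresponding component of a solution bounded on $\R_-$ therefore vanishes. Hence $u=\sum P_j(t)e^{z_jt}$, where $P_j$ is a polynomial of degree less than the multiplicity of $z_j$.

Let $a$ be the least real part that occurs in this sum. As $t\to-\infty$,
$$u(t)=|t|^ne^{at}(\Pi(t)+o(1))$$
for some $n\ge0$ and some real trigonometric polynomial $\Pi\not\equiv0$.

In case (b), the decay assumption forces $a\ge\lambda_1$. In case (a), almost periodicity gives $\Pi\ge0$. So $\Pi$ has a positive mean value, and $a$ is a real zero of $\chi_{L_0}$. Since $\chi_{L_0}(0)>0$, we obtain $a>0$, so $c\ge c_*(L_0)$ and again $a\ge\lambda_1$.

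In both cases $u$ is thus a linear combination of $e^{\lambda_1t}$ and $Y$, which proves (b). If $u\ge0$ on $\R$, then $u=\alpha e^{\lambda_1t}+\beta e^{\lambda_2t}$ with $\alpha,\beta\ge0$, also when $\lambda_1=\lambda_2$. This proves (a). \hfill$\square$

\end{document}
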